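# Graphical criteria for efficient local projections in linear causal time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local projection estimates a dynamic causal effect by regressing an outcome on an earlier treatment and a set of controls along a single trajectory. For independent observations, the causal graph determines a valid set of controls with the smallest asymptotic variance, called the O-set. We determine what becomes of this result in structural vector autoregressions. First, we show that it fails. In a vector autoregression with any pattern of Granger non-causality, a set that is optimal for all parameter values exists if and only if the horizon is one. Second, we show that an optimum does exist among the sets whose ordinary standard errors are consistent. This holds for every time series graph with consecutive own lags, including graphs with feedback and instantaneous effects. The optimum is the O-set, enlarged by the parents of the treatment if the treatment already affects the outcome one date earlier. The main step is a converse to lag augmentation: in that case, omitting any parent of the treatment invalidates the ordinary standard errors in some compatible model.

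## 1 Introduction

Local projections (Jordà, 2005) are a standard way to estimate impulse responses. The outcome at date $t+h$ is regressed on the treatment at date $t$ and on a set of controls. When the causal graph is known, the adjustment criterion of Shpitser et al. (2010) and Perković et al. (2018) identifies sets of controls that give a consistent estimator. There are usually infinitely many such sets, and their variances differ. As Montiel Olea et al. (2025) note, there is little consensus on how to select controls and lags.

For independent observations the corresponding problem is solved. Henckel et al. (2022) show that one valid set, the O-set, minimizes the asymptotic variance in every linear model compatible with the graph. Rotnitzky and Smucler (2020) extend this to non-parametric estimators, and Runge (2021) and Smucler et al. (2022) treat hidden variables. The O-set has also been carried over to time series. For example, Belciug et al. (2025) base their choice of adjustment set on it and include single trajectories in the scope of their results.

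Along a single trajectory, however, the rows of the regression overlap, and the variance formula behind these results no longer applies. The comparisons available for dependent data concern particular specifications. Ing (2004) shows that knowing the order of an autoregression does not determine the best multistep predictor. Montiel Olea and Plagborg-Møller (2021) show that, for a first-order autoregression, adding one lag can raise or lower the variance of a local projection. They also show that with enough lags of all series the standard errors need no correction for autocorrelation; see also Breitung and Brüggemann (2023). To our knowledge, it has remained open whether the graph determines a best set of controls, and which controls are needed for ordinary standard errors to be valid.

Our first result shows that a best set need not exist, even if all series are observed (Theorem 3.4). For vector autoregressions with Granger non-causality restrictions, a best set exists at horizon one and at no other horizon, whatever the restrictions (Corollary 3.6). The O-set can be worse than another valid set by an arbitrarily large factor (Example 3.3).

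Our second result concerns the valid sets whose ordinary standard errors are consistent, which we call *calibrated*. We show that a best calibrated set exists and give it explicitly (Theorem 3.9). It often contains all parents of the treatment, although adding these to the O-set can never help with independent observations.

All proofs are given in the Supplement.

## 2 Preliminaries

**Time series graphs.** We consider finitely many series, with one node for each series and each date $t\in\mathbb Z$. The shift $S$ moves a node one date forward. A *time series graph* is a directed acyclic graph on these nodes that is invariant under $S$ and whose edges have bounded, non-negative lags. Edges of lag zero are allowed. A series has *own lag* $k$ if each of its nodes $a$ is a parent of $S^ka$. We write $\mathrm{pa}$, $\mathrm{an}$ and $\mathrm{de}$ for parents, ancestors and descendants. Every node is its own ancestor and descendant.

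**Compatible models.** We identify nodes with random variables. A model is *compatible* with the graph if
$$
a=\sum_{b\in \mathrm{pa}(a)}\alpha_{ab}\,b+\epsilon_a
$$
for every node $a$, and the following conditions hold.

1. The coefficients are invariant under $S$. They may be zero.
2. The errors are jointly independent, with mean zero, variances $\omega_a>0$ and finite fourth moments. They are identically distributed within each series.
3. Written as $V_t=\sum_k A_kV_{t-k}+\epsilon_t$, the model is stable: $\det(\mathrm{Id}-\sum_kA_kz^k)\neq0$ for $|z|\le1$.

We use the stationary solution $a=\sum_b\tau_{ab}\epsilon_b$. Here $\tau_{ab}$ is the *total effect* of $b$ on $a$, that is, the sum over directed paths from $b$ to $a$ of the products of their coefficients, with $\tau_{aa}=1$. We extend $S$ to linear combinations of errors, write $\langle\cdot,\cdot\rangle$ for covariance and $\|\cdot\|^2$ for variance, and set $\gamma_\xi(k)=\langle \xi,S^k\xi\rangle$.

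**Valid sets.** The treatment is the node $X=X_0$ of a series $x$. The outcome is a node $Y=Y_h$ of a series $y$, where $y=x$ is allowed. We assume that $Y$ is a proper descendant of $X$ and write $\tau=\tau_{YX}$. The *causal nodes*, the *forbidden nodes* and the *O-set* are
$$
\mathrm{cn}=\big(\mathrm{de}(X)\cap \mathrm{an}(Y)\big)\setminus\{X\},\qquad
\mathrm{forb}=\mathrm{de}(\mathrm{cn})\cup\{X\},\qquad
\mathbf O=\mathrm{pa}(\mathrm{cn})\setminus \mathrm{forb}.
$$
A finite set $\mathbf Z$ is *valid* if it contains no forbidden node and blocks every path from $X$ to $Y$ that is not directed towards $Y$. A valid set may contain nodes dated after $X$.

**Local projections.** The estimator $\hat\tau_{\mathbf Z}$ is the coefficient of $S^tX$ in the least squares regression of $S^tY$ on $S^tX$ and $S^t\mathbf Z$, for $t=1,\dots,T$. Let $v_{\mathbf Z}$ be the population residual of $X$ on $\mathbf Z$, and let $u_{\mathbf Z}$ be that of $Y$ on $\mathbf Z\cup\{X\}$. We also set
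$$
u=\sum_{c\in \mathrm{cn}}\tau_{Yc}\,\epsilon_c .
$$

## 3 Main results

### 3.1 The variance of a local projection

We begin with the asymptotic distribution of $\hat\tau_{\mathbf Z}$. Part (i) below is due to Henckel et al. (2022) for finite graphs; we prove it for infinite ones. It implies that the fourth cumulants drop out of the classical Bartlett formula, which gives part (ii).

**Proposition 3.1.** *Let $\mathbf Z$ be valid. In every compatible model:*

(i) *The population coefficient of $X$ is $\tau$, and $v_{\mathbf Z}$ and $u_{\mathbf Z}$ are independent. Moreover, $u_{\mathbf O}=u$, $\|u_{\mathbf Z}\|\ge\|u\|$ and $\|v_{\mathbf Z}\|\le\|v_{\mathbf O}\|$.*

(ii) *The sequence $\sqrt T(\hat\tau_{\mathbf Z}-\tau)$ converges to a centred normal distribution with variance*
$$
\mathrm{avar}(\mathbf Z)=\frac{\|u_{\mathbf Z}\|^2}{\|v_{\mathbf Z}\|^2}+\frac{2\,\delta(\mathbf Z)}{\|v_{\mathbf Z}\|^4},
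\tag{1}
$$
*where*
$$
\delta(\mathbf Z)=\sum_{k\ge1}\Big(\gamma_{v_{\mathbf Z}}(k)\,\gamma_{u_{\mathbf Z}}(k)+\langle v_{\mathbf Z},S^ku_{\mathbf Z}\rangle\langle u_{\mathbf Z},S^kv_{\mathbf Z}\rangle\Big).
\tag{2}
$$

We call the first term of (1) the *nominal variance*. It is the limit of $T$ times the usual least squares variance estimate. Since the residuals are independent, the Eicker–Huber–White estimate has the same limit. By (i), the O-set minimizes the nominal variance. It need not minimize the true variance.

**Definition 3.2.** A valid set $\mathbf Z$ is *uniformly optimal* if $\mathrm{avar}(\mathbf Z)\le \mathrm{avar}(\mathbf Z')$ for every valid $\mathbf Z'$ and every compatible model. It is *calibrated* if $\delta(\mathbf Z)=0$ in every compatible model.

The quantities in (1) are continuous in the parameters. Neither notion therefore changes if we require all edge coefficients to be non-zero.

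**Example 3.3.** Take three series $x,m,y$, each with own lag one, and the edges $X_{t-1}\to M_t$ and $M_{t-1}\to Y_t$. For both $h=2$ and $h=3$ we have $\mathbf O=\{M_0,Y_1\}$. Give $x$ and $y$ the autoregressive coefficients $\rho$ and $\lambda$. For simplicity, set the other coefficients to zero and all error variances to one. Proposition 3.1 gives the following values.

| $h$ | Valid set | Nominal variance | True variance |
|---|---|---|---|
| 2 | $\mathbf O$ | $1-\rho^2$ | $1-\rho^2$ |
| 2 | $\{M_0,Y_0\}$ | $(1-\rho^2)(1+\lambda^2)$ | $(1-\rho^2)(1+\lambda^2+2\rho\lambda)$ |
| 3 | $\mathbf O$ | $(1-\rho^2)(1+\lambda^2)$ | $(1-\rho^2)(1+\lambda^2+2\rho\lambda)$ |
| 3 | $\mathbf O\cup\{X_{-1}\}$ | $1+\lambda^2$ | $1+\lambda^2$ |
| 3 | all nodes at dates $-1,0$ except $X$ | $1+\lambda^2+\lambda^4$ | $1+\lambda^2+\lambda^4$ |

For $h=2$ and $\lambda=-\rho$, replacing $Y_1$ by the worse predictor $Y_0$ multiplies the variance by $1-\rho^2$. The loss from using $\mathbf O$ is thus unbounded. For $h=3$, $\rho=0.4$ and $\lambda=0.9$, the O-set has nominal variance $1.52$ and true variance $2.13$. Adding $X_{-1}$ makes both equal to $1.81$.

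### 3.2 Existence of a uniformly optimal set

The next results use the following assumption. It places no restriction on edges between different series.

**Assumption A.** The own lags of each series $i$ are $1,\dots,p_i$ for some $p_i\ge1$.

We write $p=p_x$ and $\mathbf P=\{X_{-1},\dots,X_{1-p}\}$, which is empty if $p=1$.

**Theorem 3.4.** *Let Assumption A hold and let $h\ge2$. Suppose that no edge out of the series $x$ has lag greater than $p$, and that the nodes of $x$ in $\mathbf O$ are exactly those of $\mathbf P$. Then no valid set is uniformly optimal.*

In the other direction we have a sufficient condition, which does not need Assumption A.

**Proposition 3.5.** *Suppose that the causal nodes lie in distinct series, and that every node of $\mathbf O\cup\{X\}$ is a parent of every causal node. Then $\mathbf O$ is uniformly optimal. In particular, this holds if $\mathrm{cn}=\{Y\}$.*

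Together, these results decide the question for vector autoregressions with Granger non-causality restrictions.

**Corollary 3.6.** *Suppose that each series has own lags $1,\dots,p$, and that each ordered pair of distinct series is joined either at exactly the lags $1,\dots,p$ or not at all. Then a uniformly optimal set exists if and only if $h=1$.*

*Non-existence for $h\ge2$ persists if edges of lag zero are added, provided that none of them leaves $x$.*

The last statement covers recursive models in which the treatment is ordered last.

### 3.3 The optimal calibrated set

We now compare only calibrated sets. The answer depends on a single feature of the graph.

**Definition 3.7.** The horizon is *overlapping* if $Y_{h-1}$ is a causal node.

Under Assumption A, every horizon is overlapping except the first one at which the treatment affects the series $y$.

**Definition 3.8.** Let $\mathbf O^+=\mathbf O\cup \mathrm{pa}(X)$ if the horizon is overlapping, and let $\mathbf O^+=\mathbf O$ otherwise.

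**Theorem 3.9.** *Let Assumption A hold.*

(i) *The set $\mathbf O^+$ is valid and calibrated. If the horizon is overlapping, then*
$$
\mathrm{avar}(\mathbf O^+)=\frac1{\omega_X}\sum_{c\in \mathrm{cn}}\tau_{Yc}^2\,\omega_c .
$$

(ii) *If the horizon is overlapping, then every calibrated set contains $\mathrm{pa}(X)$.*

(iii) *Every calibrated set $\mathbf Z$ satisfies $\mathrm{avar}(\mathbf O^+)\le \mathrm{avar}(\mathbf Z)$ in every compatible model. If equality holds in every compatible model, then $\mathbf O^+\subseteq\mathbf Z$.*

Statement (i) rests on the same mechanism as lag augmentation: after adjustment, the treatment is reduced to its innovation (Montiel Olea and Plagborg-Møller, 2021). Statement (ii) is the converse. It applies to all valid sets, including those that contain later nodes or descendants of the treatment. In particular, if a parent of $X$ is unobserved, then no finite set of observed controls is calibrated at an overlapping horizon.

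The set $\mathbf O^+$ can be strictly better than a full set of lags, as the last two rows of Example 3.3 show. It uses nodes that are realized after the treatment but are not affected by it, in the spirit of Faust and Wright (2011).

**Remark 3.10.** Assumption A excludes a treatment that is an observed shock, meaning that $\mathrm{pa}(X)=\emptyset$. This case is simple in any time series graph. We have $v_{\mathbf O}=\epsilon_X$, and $u$ is independent of the whole series $x$. Hence $\mathbf O$ is calibrated, and by Proposition 3.1(i) it is optimal among calibrated sets.

## 4 Discussion

For independent observations, one graphical choice of controls gives both the smallest variance and correct standard errors. Along a trajectory, the set with the smallest variance can depend on the parameters. Once correct ordinary standard errors are required, the graph again determines the best choice.

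Theorem 3.9 covers all graphs satisfying Assumption A. For uniform optimality our classification is complete only in the setting of Corollary 3.6, and we do not decide all graphs in which the treatment has instantaneous effects. Some condition is needed there. In an unrestricted recursive vector autoregression with $h\ge1$ and $x$ not ordered last, we have $\mathbf O=\mathrm{pa}(X)$. Every valid set then contains $\mathbf O$ and no descendant of $X$, so all valid sets have the same variance.

We assume a known graph, a stable model and independent errors, and we compare only least squares local projections. Estimators that exploit more of the model can have smaller variance. Examples are the overidentified local projections of Guo et al. (2026) and plug-in estimators, which Reiter et al. (2024) study in the frequency domain.

# Supplement

## A Graphical preliminaries and existing results

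The *family* of a node $c$ is $\mathrm{fa}(c)=\{c\}\cup \mathrm{pa}(c)$. The *moral graph* of an ancestral set $\mathbf A$ joins two nodes if both lie in the family of some node of $\mathbf A$.

We write $\mathbf F=\mathrm{de}(\mathrm{cn})$. This set is closed under taking descendants, and $X\notin\mathbf F$ by acyclicity. A parent of a causal node that descends from $X$ is either $X$ or causal. Hence $\mathrm{pa}(\mathrm{cn})\setminus \mathrm{cn}=\mathbf O\cup\{X\}$, and $\mathbf O$ contains no descendant of $X$.

**Lemma A.1** (Lauritzen, 1996, Proposition 3.25). *Let $\mathbf B,\mathbf C,\mathbf Z$ be disjoint finite node sets. Then $\mathbf Z$ d-separates $\mathbf B$ from $\mathbf C$ if and only if it separates them in the moral graph of $\mathrm{an}(\mathbf B\cup\mathbf C\cup\mathbf Z)$.*

The lemma is stated there for finite graphs. It extends to ours because either kind of connection, together with the directed paths that certify the required ancestral relations, lies in a finite subgraph and persists in the full graph.

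**Lemma A.2** (Hannan, 1976). *Let $\xi$ and $\xi'$ be uncorrelated linear combinations of the errors of a compatible model, with absolutely summable coefficients. Then $T^{-1/2}\sum_{t=1}^TS^t\xi\,S^t\xi'$ converges to a centred normal distribution with variance $\sum_{k\in\mathbb Z}\mathrm{Cov}(\xi\xi',S^k\xi\,S^k\xi')$.*

**Expansions.** Regard a node as its sequence of coefficients on the errors. By a Neumann series, this is an $\ell^1$-valued analytic function of the edge coefficients near any stable model. The same holds for residuals on finite sets. The sum (2) is a bounded multilinear function of such sequences, so we may expand it term by term.

## B Proof of Proposition 3.1

*Proof of Proposition 3.1.* Substituting the equations of the causal nodes into that of $Y$ gives
$$
Y=\tau X+m+u,\qquad m=\sum_{o\in\mathbf O}\Big(\sum_{c\in \mathrm{cn}}\tau_{Yc}\,\alpha_{co}\Big)\,o,
\tag{3}
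$$
where $\alpha_{co}=0$ if the edge is absent. Let $w$ be the residual of $m$ on $\mathbf Z$.

By Lemma B.2 below, $v_{\mathbf Z}$ and $w$ involve disjoint sets of errors, all belonging to nodes outside $\mathbf F$. The errors in $u$ belong to nodes of $\mathbf F$. Hence $u+w$ is orthogonal to $\mathbf Z$ and to $v_{\mathbf Z}$, and therefore to $X$. It follows that the population coefficient of $X$ is $\tau$, that $v_{\mathbf Z}$ and $u_{\mathbf Z}$ are independent, and that
$$
u_{\mathbf Z}=u+w,\qquad \|u_{\mathbf Z}\|^2=\|u\|^2+\|w\|^2 .
\tag{4}
$$
In particular, $u_{\mathbf Z}=u$ if $\mathbf O\subseteq\mathbf Z$. Lemma B.2 also shows that $v_{\mathbf Z}$ is orthogonal to $\mathbf O$. Thus
$$
\langle v_{\mathbf Z},v_{\mathbf O}\rangle=\langle v_{\mathbf Z},X\rangle=\|v_{\mathbf Z}\|^2,
\tag{5}
$$
which gives $\|v_{\mathbf Z}\|\le\|v_{\mathbf O}\|$. This proves (i).

The ergodic theorem and Lemma A.2, applied to the normal equations, give
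$$
\sqrt T(\hat\tau_{\mathbf Z}-\tau)=\frac{1}{\sqrt T\,\|v_{\mathbf Z}\|^2}\sum_{t=1}^TS^tv_{\mathbf Z}\,S^tu_{\mathbf Z}+o_P(1).
$$
Any fourth cumulant with both $v_{\mathbf Z}$ and $u_{\mathbf Z}$ among its arguments vanishes, because no error occurs in both. So for linear combinations $\xi,\xi'$ of errors,
$$
\mathrm{Cov}(v_{\mathbf Z}u_{\mathbf Z},\xi\xi')=\langle v_{\mathbf Z},\xi\rangle\langle u_{\mathbf Z},\xi'\rangle+\langle v_{\mathbf Z},\xi'\rangle\langle u_{\mathbf Z},\xi\rangle .
\tag{6}
$$
Take $\xi=S^kv_{\mathbf Z}$ and $\xi'=S^ku_{\mathbf Z}$. The terms for $k$ and $-k$ agree, and Lemma A.2 gives (ii). $\square$

The forward implication of the next lemma is in Henckel et al. (2022) for finite graphs.

**Lemma B.1.** *A finite set $\mathbf Z$ without forbidden nodes is valid if and only if it d-separates $X$ from $\mathbf O\setminus\mathbf Z$. In particular, it is valid if it contains $\mathbf O$, and every valid set contains $\mathbf O\cap \mathrm{pa}(X)$.*

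*Proof.* Consider a path from $X$ that is open given $\mathbf Z$. It has no collider in $\mathbf F$, since no descendant of such a node is in $\mathbf Z$. If it enters $\mathbf F$, it does so along an edge pointing into $\mathbf F$. From then on it is therefore directed and stays in $\mathbf F$.

An open path from $X$ to $o\in\mathbf O\setminus\mathbf Z$ must thus avoid $\mathbf F$. Extending it by a directed path from $o$ to $Y$ through causal nodes gives an open path to $Y$. This path is not directed, because $o\notin \mathrm{de}(X)$.

Conversely, take an open path from $X$ to $Y$ that is not directed. Its first node in $\mathbf F$ is an ancestor of $Y$ and hence causal. The preceding node is not $X$, so it lies in $\mathbf O$. It is a non-collider, so it is not in $\mathbf Z$. The initial segment therefore connects $X$ to $\mathbf O\setminus\mathbf Z$. $\square$

For a valid $\mathbf Z$, let $\mathbf A=\mathrm{an}(\{X\}\cup\mathbf O\cup\mathbf Z)$, which is disjoint from $\mathbf F$. Let $\mathbf K$ be the component of $X$ in the moral graph of $\mathbf A$ after deleting $\mathbf Z$, and let $\mathbf L=\mathbf A\setminus(\mathbf K\cup\mathbf Z)$. No family of a node of $\mathbf A$ meets both $\mathbf K$ and $\mathbf L$. By Lemmas A.1 and B.1, $\mathbf O\subseteq\mathbf L\cup\mathbf Z$.

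**Lemma B.2.** *Let $\mathbf Z$ be valid, and let $w$ be the residual on $\mathbf Z$ of a linear combination of $\mathbf O$.*

(a) *The residual $v_{\mathbf Z}$ is orthogonal to $\mathbf L\cup\mathbf Z$. It involves only errors $\epsilon_c$ with $c\in\mathbf A$ and $\mathrm{fa}(c)\cap\mathbf K\ne\emptyset$.*

(b) *The residual $w$ is orthogonal to $\mathbf K\cup\mathbf Z$. It involves only errors $\epsilon_c$ with $c\in\mathbf A$ and $\mathrm{fa}(c)\cap\mathbf L\ne\emptyset$.*

*Proof.* As $\mathbf A$ is ancestral, its nodes and their errors span the same closed space $\mathcal H$. By stability, the linear map between nodes and errors is bounded in both directions. The nodes of $\mathbf A$ thus form a Riesz basis of $\mathcal H$. The dual basis is
$$
a^*=\frac{\epsilon_a}{\omega_a}-\sum_{c\in\mathbf A:\ a\in \mathrm{pa}(c)}\alpha_{ca}\frac{\epsilon_c}{\omega_c},
$$
since $\langle a^*,b\rangle=\tau_{ba}-\sum_c\tau_{bc}\alpha_{ca}=\mathbf 1\{a=b\}$ for $a,b\in\mathbf A$. Hence every $\xi\in\mathcal H$ that is orthogonal to $\mathbf Z$ can be written as $\xi_{\mathbf K}+\xi_{\mathbf L}$, with
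$$
\xi_{\mathbf K}=\sum_{a\in\mathbf K}\langle\xi,a\rangle a^*,\qquad \xi_{\mathbf L}=\sum_{a\in\mathbf L}\langle\xi,a\rangle a^* .
$$
The first part is orthogonal to $\mathbf L\cup\mathbf Z$ and involves only errors of nodes whose family meets $\mathbf K$. The second has the same properties with $\mathbf K$ and $\mathbf L$ exchanged. The two parts share no error and are therefore orthogonal.

If $\xi=v_{\mathbf Z}$, then $\xi$ is a combination of nodes of $\mathbf K\cup\mathbf Z$, so $\|\xi_{\mathbf L}\|^2=\langle\xi_{\mathbf L},\xi\rangle=0$. If $\xi=w$, then $\xi$ is a combination of nodes of $\mathbf L\cup\mathbf Z$, so $\xi_{\mathbf K}=0$ in the same way. $\square$

## C Proofs for Section 3.2

### C.1 Proof of Theorem 3.4

Let Assumption A hold. A *test model* is a compatible model with unit error variances in which only the following coefficients may be non-zero: the own-lag coefficients $\phi_1,\dots,\phi_p$ of $x$ and, if $y\neq x$, the coefficient $\lambda$ of own lag one of $y$. We write $\kappa=\phi_p$, $e_t=\epsilon_{X_t}$ and $\eta_t=\epsilon_{Y_t}$. We need two observations.

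First, suppose that the horizon is overlapping. Shifting a directed path from $X$ to $Y_{h-1}$ shows that $X_1$ is an ancestor of $Y$, and hence causal. So $\mathbf P\subseteq\mathbf O\cap \mathrm{pa}(X)$, and Lemma B.1 gives:
$$
\text{every valid set contains }\mathbf P,\text{ no }X_t\text{ with }t\ge0,\text{ and no }Y_t\text{ with }t\ge h-1.
\tag{7}
$$

Second, in a test model
$$
\delta(\mathbf Z)=\sum_{k\ge1}\gamma_{v_{\mathbf Z}}(k)\,\gamma_{u_{\mathbf Z}}(k)
\tag{8}
$$
whenever $x\ne y$ or the horizon is overlapping. For $x\ne y$, the two residuals belong to independent series. For $x=y$, (7) gives $u_{\mathbf Z}=u=\sum_{i=0}^{h-1}\psi_ie_{h-i}$, where $\psi_i$ are the impulse responses of $x$, while $v_{\mathbf Z}$ involves only errors dated at most zero.

*Proof of Theorem 3.4.* Suppose that $\mathbf Z$ is uniformly optimal.

*Case 1: the horizon is overlapping.* If $X_{-p}\notin\mathbf Z$, Lemma C.1 below gives a test model with $\mathrm{avar}(\mathbf Z)>\|u\|^2$. But $\|u\|^2=\mathrm{avar}(\mathbf O^+)$ by Theorem 3.9(i), whose proof does not use the present theorem. So $X_{-p}\in\mathbf Z$.

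Take the test model in which only $\kappa$ is non-zero. Then $v_{\mathbf Z}=e_0$, so $\mathrm{avar}(\mathbf Z)=\|u_{\mathbf Z}\|^2\ge1$. On the other hand, $X$ is independent of $\mathbf O$, so $\|v_{\mathbf O}\|^2=(1-\kappa^2)^{-1}$. The variable $u$ has at most $h$ non-zero coefficients, each of modulus at most one. By (8),
$$
\mathrm{avar}(\mathbf O)\le\frac{\sum_{k\in\mathbb Z}|\gamma_u(k)|}{\|v_{\mathbf O}\|^2}\le(1-\kappa^2)h^2 .
$$
For $\kappa$ close to one this contradicts the optimality of $\mathbf Z$.

*Case 2: the horizon is not overlapping.* Since $h\ge2$, we have $x\ne y$ and $Y_{h-1}\in\mathbf O$. We first show that $\mathbf Z$ and $\mathbf O$ have the same variance in all test models.

By Lemma B.1, $\mathbf P\subseteq\mathbf Z$. For $\lambda=0$ the two variances are $\|v_{\mathbf Z}\|^{-2}$ and $\|v_{\mathbf O}\|^{-2}$, where $v_{\mathbf O}$ is the residual of $X$ on $\mathbf P$. Optimality thus forces $v_{\mathbf Z}=v_{\mathbf O}$. These residuals do not depend on $\lambda$, so they agree in every test model. For $\phi_1=\dots=\phi_p=0$ and $\lambda\ne0$, the variances are $\|u_{\mathbf Z}\|^2$ and $1$. This forces $Y_{h-1}\in\mathbf Z$. Hence $\mathrm{avar}(\mathbf Z)=\|v_{\mathbf O}\|^{-2}$ in every test model.

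We now construct a better set. Let $\mathbf N$ be the finite set of neighbours of $Y_{h-1}$ in the moral graph of $\mathbf A'=\mathrm{an}(\mathbf O\cup\{X\})$, and put
$$
\mathbf Z'=(\mathbf O\cup\mathbf N)\setminus\{Y_{h-1}\}.
$$
The set $\mathbf A'$ contains no proper descendant of $X$, and $Y_{h-1}$ is dated after $X$. So $X\notin\mathbf N$, and $\mathbf Z'$ is valid by Lemmas A.1 and B.1.

A node of $x$ in $\mathbf N$ has a negative date. It is a parent of $Y_{h-1}$ or of a child of $Y_{h-1}$, so its date is at least $h-1-p\ge1-p$. The nodes of $x$ in $\mathbf Z'$ are therefore exactly those of $\mathbf P$. Also, $\mathbf Z'$ contains $Y_{h-2}$ and no later node of $y$. In a test model we thus have $v_{\mathbf Z'}=v_{\mathbf O}$ and $u_{\mathbf Z'}=\eta_h+\lambda\eta_{h-1}$, so that
$$
\mathrm{avar}(\mathbf Z')=\frac{1+\lambda^2+2\lambda\rho}{\|v_{\mathbf O}\|^2},\qquad \rho=\frac{\gamma_{v_{\mathbf O}}(1)}{\|v_{\mathbf O}\|^2}\in(-1,1).
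$$
By (9) and (10) below, we can choose $\phi_1,\dots,\phi_p$ with $\rho\neq0$. For $\lambda=-\rho$ we get $\mathrm{avar}(\mathbf Z')=(1-\rho^2)\,\mathrm{avar}(\mathbf Z)$, a contradiction. $\square$

It remains to study the effect of omitting $X_{-p}$. Consider a test model and a finite set $\mathbf Z$ that contains $\mathbf P$, but neither $X_{-p}$ nor any $X_t$ with $t\ge0$. Then $v_{\mathbf Z}$ equals $e_0$ plus $\kappa$ times the residual of $X_{-p}$ on $\mathbf Z$. Let $r$ be this last residual at $\kappa=0$. It involves only errors with negative dates, so
$$
\|v_{\mathbf Z}\|^2=1+O(\kappa^2),\qquad \gamma_{v_{\mathbf Z}}(k)=\kappa\langle r,e_{-k}\rangle+O(\kappa^2)\quad(k\ge1).
\tag{9}
$$
If $p=1$, then $r=e_{-1}$. If $p\ge2$, take $\phi_{p-1}=1/2$ and $\phi_j=0$ for $j<p-1$. At $\kappa=0$ we then have $e_{-1}=X_{-1}-X_{-p}/2$, and so $\langle r,e_{-1}\rangle=-\|r\|^2/2$. With these choices,
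$$
\langle r,e_{-1}\rangle\ne0 .
\tag{10}
$$

**Lemma C.1.** *Let Assumption A hold and let the horizon be overlapping. If $\mathbf Z$ is valid and $X_{-p}\notin\mathbf Z$, then some test model has $\delta(\mathbf Z)>0$ and $\mathrm{avar}(\mathbf Z)>\|u\|^2$.*

*Proof.* By (7), (8) and (9),
$$
\delta(\mathbf Z)=\kappa D+O(\kappa^2),\qquad D=\sum_{k\ge1}\langle r,e_{-k}\rangle\,\gamma_{u_{\mathbf Z}}(k)\Big|_{\kappa=0}.
$$
By (1) and (4), $\mathrm{avar}(\mathbf Z)-\|u\|^2\ge2\kappa D+O(\kappa^2)$. If $D\ne0$, both claims therefore hold for small $\kappa$ with the sign of $D$. There are three cases.

*Case 1: $x\ne y$.* By (7), $u_{\mathbf Z}=\eta_h+\lambda\eta_{h-1}+O(\lambda^2)$. Hence $D=\lambda\langle r,e_{-1}\rangle+O(\lambda^2)$. With the choices leading to (10), this is non-zero for small $\lambda\neq0$.

*Case 2: $x=y$ and $2\le h\le p$.* Take $\phi_1=\dots=\phi_{p-1}=s$, and work at $\kappa=0$. Then $\gamma_u(k)=s+O(s^2)$ for $1\le k<h$, and $\gamma_u(k)=0$ for $k\ge h$. For $1\le k<h$ we have $X_{-k}\in\mathbf Z$. Since $r=e_{-p}+O(s)$,
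$$
\langle r,e_{-k}\rangle=-s\sum_{j=1}^{p-1}\langle r,X_{-k-j}\rangle=-s+O(s^2).
$$
So $D=-(h-1)s^2+O(s^3)$, which is non-zero for small $s\ne0$.

*Case 3: $x=y$ and $h>p$.* Take $\phi_j=0$ for $j<p$ and expand to second order in $\kappa$. We have $v_{\mathbf Z}=e_0+\kappa e_{-p}+O(\kappa^2)$ and $u=e_h+\kappa e_{h-p}+O(\kappa^2)$. The coefficient of $e_0$ in $v_{\mathbf Z}$ is exactly one. Thus
$$
\|v_{\mathbf Z}\|^2=1+\kappa^2+O(\kappa^3),\qquad \|u\|^2=1+O(\kappa^2),\qquad \delta(\mathbf Z)=\kappa^2+O(\kappa^3).
$$
By (1), $\mathrm{avar}(\mathbf Z)=\|u\|^2+\kappa^2+O(\kappa^3)$. Both claims hold for small $\kappa\ne0$. $\square$

### C.2 Proofs of Proposition 3.5 and Corollary 3.6

*Proof of Proposition 3.5.* We verify a covariance identity of the kind used by Hausman (1978). Let $\mathbf Z$ be valid, with $\mathbf A,\mathbf K,\mathbf L$ and $w$ as in Section B. By (6), the long-run covariance of the scores $v_{\mathbf Z}u_{\mathbf Z}/\|v_{\mathbf Z}\|^2$ and $v_{\mathbf O}u/\|v_{\mathbf O}\|^2$ is
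$$
\frac{1}{\|v_{\mathbf Z}\|^2\|v_{\mathbf O}\|^2}\sum_{k\in\mathbb Z}\Big(\langle v_{\mathbf Z},S^kv_{\mathbf O}\rangle\langle u_{\mathbf Z},S^ku\rangle+\langle v_{\mathbf Z},S^ku\rangle\langle u_{\mathbf Z},S^kv_{\mathbf O}\rangle\Big).
\tag{11}
$$
We show that both products vanish for $k\ne0$. By assumption, $S^kv_{\mathbf O}$ is a linear combination of the parents of $S^kc$, for every causal node $c$.

For the first product, $\langle u,S^ku\rangle=0$ because the causal nodes lie in distinct series. If $\langle w,S^ku\rangle\ne0$, then $w$ involves the error of $S^kc$ for some causal $c$. By Lemma B.2(b), $\mathrm{fa}(S^kc)\subseteq\mathbf L\cup\mathbf Z$. Lemma B.2(a) then gives $\langle v_{\mathbf Z},S^kv_{\mathbf O}\rangle=0$.

For the second product, suppose that $\langle v_{\mathbf Z},S^ku\rangle\ne0$. Then $\mathrm{fa}(S^kc)\subseteq\mathbf K\cup\mathbf Z$ for some causal $c$. Both $w$ and $u$ are orthogonal to $\mathbf K\cup\mathbf Z$, so $\langle u_{\mathbf Z},S^kv_{\mathbf O}\rangle=0$.

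By (4) and (5), the term $k=0$ makes (11) equal to $\|u\|^2/\|v_{\mathbf O}\|^2$. Taking $\mathbf Z=\mathbf O$ shows that this number is $\mathrm{avar}(\mathbf O)$. The long-run variance of the difference of the two scores is therefore $\mathrm{avar}(\mathbf Z)-\mathrm{avar}(\mathbf O)$, which must be non-negative. $\square$

*Proof of Corollary 3.6.* If $h=1$ and there are no edges of lag zero, then $\mathrm{cn}=\{Y\}$ and Proposition 3.5 applies.

Let $h\ge2$, and suppose that no edge of lag zero leaves $x$. All causal nodes then have date at least one, so the nodes of $x$ in $\mathbf O$ lie in $\mathbf P$. Let $X\to C_t$ be the first edge of a directed path from $X$ to $Y$. Then $C_1$ is a child of $X$ and an ancestor of $C_t$, so it is causal. Its parents include $\mathbf P$, and hence $\mathbf P\subseteq\mathbf O$. Theorem 3.4 applies. $\square$

## D Proof of Theorem 3.9

*Proof of Theorem 3.9.* (i) The set $\mathbf O^+$ contains $\mathbf O$ and no descendant of $X$. It is valid by Lemma B.1, and $u_{\mathbf O^+}=u$. By Assumption A, $S^kc\in\mathbf F$ for every causal $c$ and every $k\ge1$. Since $v_{\mathbf O^+}$ involves no error of a node in $\mathbf F$, we have $\langle v_{\mathbf O^+},S^ku\rangle=0$. By (2), it suffices to show that $v_{\mathbf O^+}$ or $u$ is serially uncorrelated.

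If the horizon is overlapping, then $v_{\mathbf O^+}=\epsilon_X$. This also gives the variance formula.

Otherwise the causal nodes lie in distinct series, so that $u$ is serially uncorrelated. Indeed, suppose that $c$ and $S^kc$ are both causal, with $k\ge1$. Then $c$ is an ancestor of $Y_{h-k}$, and hence of $Y_{h-1}$. This makes $Y_{h-1}$ causal.

(ii) Let $\mathbf Z$ be calibrated. It contains $X_{-1},\dots,X_{-p}$ by (7) and Lemma C.1. It contains all other parents of $X$ by Lemma D.1 below.

(iii) For calibrated sets the true and nominal variances agree. We have $\|v_{\mathbf Z}\|\le\|v_{\mathbf O^+}\|$. This follows from (ii) if the horizon is overlapping, and from Proposition 3.1(i) otherwise. By (4),
$$
\mathrm{avar}(\mathbf Z)=\frac{\|u\|^2+\|w\|^2}{\|v_{\mathbf Z}\|^2}\ge\frac{\|u\|^2}{\|v_{\mathbf O^+}\|^2}=\mathrm{avar}(\mathbf O^+).
$$
Equality forces $w=0$, so that $m$ lies in the span of $\mathbf Z$. Choose all edge coefficients small and positive. Then every node of $\mathbf O$ has a positive coefficient in (3). Distinct nodes are linearly independent, so $\mathbf O\subseteq\mathbf Z$. Together with (ii), this gives $\mathbf O^+\subseteq\mathbf Z$. $\square$

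**Lemma D.1.** *Let Assumption A hold and let the horizon be overlapping. Suppose that $\mathbf Z$ is valid, contains $X_{-1}$, and omits a parent $W$ of $X$ that lies in a series $j\ne x$. Then $\mathbf Z$ is not calibrated.*

*Proof.* Write $W_t=S^tW$, so that $W_t\to X_t$ for all $t$. Define the *level* of $W_t$ to be $t$, and the level of a node in any other series to be its date.

*Step 1: $W_1\in\mathbf Z$.* The node $W_1$ is a parent of the causal node $X_1$, so it is causal or lies in $\mathbf O$. If it were causal, then $W\in\mathbf O\cap \mathrm{pa}(X)\subseteq\mathbf Z$, which is excluded. So $W_1\in\mathbf O$. The path $X\leftarrow W\to W_1$ and Lemma B.1 then force $W_1\in\mathbf Z$.

*Step 2: reduction to one lag.* Take unit error variances. Give the edges $W_t\to X_t$ the coefficient $\beta$, and give own lag one of the series $j$ and $y$ the coefficient $s$. Set all other coefficients to zero. The cases $y=x$ and $y=j$ are included. The model is stable for $|s|<1$, and we expand in $s$ with $\beta$ fixed.

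Each change of level along a directed path costs a factor $s$. The coefficient of an error at level $l'$ in a node at level $l$ is therefore $O(s^{|l-l'|})$, and so is the covariance of two nodes at these levels. The inverse of a finite covariance matrix satisfies the same bound. This follows from the Neumann series around its value at $s=0$, which is block diagonal by level. Consequently the bound on error coefficients also holds for the residual of a node on any finite set. In particular,
$$
\gamma_{v_{\mathbf Z}}(k)=O(s^k),\qquad \gamma_{u_{\mathbf Z}}(k)=O(s^k),\qquad \langle v_{\mathbf Z},S^ku_{\mathbf Z}\rangle=O(s^{H+k})\qquad(k\ge1),
$$
where $H$ is the level of $Y$.

If $y\notin\{x,j\}$, the last covariance is zero by independence. If $y=x$, then $H=h\ge2$. If $y=j$, then $W_1\in\mathbf Z$ and (7) give $H\ge3$. In all cases (2) reduces to
$$
\delta(\mathbf Z)=\gamma_{v_{\mathbf Z}}(1)\,\gamma_{u_{\mathbf Z}}(1)+O(s^3).
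\tag{12}
$$

*Step 3: the treatment residual.* Write $v_{\mathbf Z}=X-\sum_{z\in\mathbf Z}c_zz$. At $s=0$, the only nodes correlated with $X$ are $X$ and $W$, and neither is in $\mathbf Z$. So $c_z=O(s)$ for all $z$. At $s=0$, the node $W_1$ has variance one and is uncorrelated with the rest of $\mathbf Z$, because $X_1\notin\mathbf Z$. Since $\langle X,W_1\rangle=\beta s+O(s^2)$, we get $c_{W_1}=\beta s+O(s^2)$.

As $X_{-1}\in\mathbf Z$, we have $\langle v_{\mathbf Z},X_{-1}\rangle=0$, and so
$$
\gamma_{v_{\mathbf Z}}(1)=\langle v_{\mathbf Z},S^{-1}v_{\mathbf Z}\rangle=-\sum_{z\in\mathbf Z}c_z\langle v_{\mathbf Z},S^{-1}z\rangle .
$$
At $s=0$, the covariance in this sum equals $\beta$ for $z=W_1$ and vanishes for every other $z\in\mathbf Z$. Hence $\gamma_{v_{\mathbf Z}}(1)=-\beta^2s+O(s^2)$.

*Step 4: the outcome residual.* Write $\gamma_{u_{\mathbf Z}}(1)=b(\beta)s+O(s^2)$, where $b$ is continuous. For $\beta=0$, the series $y$ is a first-order autoregression independent of all other series. By (7), its nodes in $\mathbf Z\cup\{X\}$ are dated at most $h-2$. So $u_{\mathbf Z}=\eta_h+s\eta_{h-1}+O(s^2)$, and $b(0)=1$.

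Fix a small $\beta\ne0$ with $b(\beta)\neq0$. By (12),
$$
\delta(\mathbf Z)=-\beta^2\,b(\beta)\,s^2+O(s^3),
$$
which is non-zero for small $s\neq0$. $\square$
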